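# BOOTSTRAP PERCOLATION IN GROWING DIMENSIONS

Claude

*Autonomous unpublished manuscript*

*Abstract.* The critical probability for $r$-neighbor bootstrap percolation on $[n]^d$ is known up to a factor $1+o(1)$ when $d$ is fixed and, for $r=2$, when $d\gg\log n$. We determine it for $r=2$ throughout the remaining range $1\ll d=O(\log n)$. The sharp two-neighbor threshold is therefore now known for every sequence of grids $[n]^d$. For each fixed $r\ge3$ we also determine the sharp threshold whenever $1\ll d\ll\log_{(r-1)}n/\log_{(r)}n$, where $\log_{(r)}$ is the $r$-fold logarithm. With $L=\log_{(r-1)}n$, the formula for fixed dimension remains valid only while $d\ll\sqrt{L/\log L}$, and the threshold changes form again at $d\asymp L^{1/2}$ and $d\asymp L^{2/3}$.

## 1. Introduction.

In $r$-neighbor bootstrap percolation on a finite graph $G$, we start from a set $A$ of infected vertices and repeatedly infect any vertex with at least $r$ infected neighbors. The final set is the *closure* $[A]$, and $A$ *percolates* if $[A]=V(G)$. A set $X$ is *internally filled* if $X\subset[A\cap X]$. When vertices belong to $A$ independently with probability $p$, the *critical probability* $p_c(G,r)$ is the value of $p$ at which $A$ percolates with probability $1/2$. This paper concerns $G=[n]^d$ when the dimension grows with $n$.

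The model is due to Chalupa, Leath and Reich [9]. For fixed $d$, the order of $p_c$ was found by Aizenman and Lebowitz [1] when $r=2$, and by Cerf and Cirillo [7] and Cerf and Manzo [8] when $r\ge3$. Sharp thresholds came from Holroyd [13] for $d=r=2$ and from Balogh, Bollobás and Morris [4] for $d=r=3$. Balogh, Bollobás, Duminil-Copin and Morris [3] then proved the conjecture of [4] that, for all fixed $d\ge r\ge2$,

$$p_c([n]^d,r)=\left(\frac{\lambda(d,r)+o(1)}{\log_{(r-1)}n}\right)^{d-r+1},\tag{1}$$

where $\lambda(d,r)$ is an explicit integral. For lower-order terms in fixed dimension, see [11, 12, 17].

At the other extreme, Balogh and Bollobás [2] treated the hypercube, and Balogh, Bollobás and Morris [5] proved that, for $d\gg\log n$,

$$p_c([n]^d,2)=(4\xi_1+o(1))\left(\frac n{n-1}\right)^2\frac{2^{-2\sqrt{d\log_2n}}}{d^2},\tag{2}$$

with $\xi_1\approx1.166$ as defined below. The stated aim of [5] is to understand the process for arbitrary functions $n$, $d$ and $r$, and the range between (1) and (2) is posed as an open problem in [3]. Koval and Peres [15] recently resolved a companion problem about the majority rule. Here we settle the intermediate range for $r=2$.

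The answer involves a few functions. Let $\Lambda$ agree with $\log$ at the positive integers and be linear between them. The *critical side* $\ell>1$ and the *critical volume* $V_*$ are defined by

$$\int_1^\ell(x-1)\Lambda'(x)\,dx=\frac{2\log n}{d},\qquad V_*=e^{d\Lambda(\ell)}.\tag{3}$$

Thus $\ell\sim2(\log n)/d$ when $d\ll\log n$. For $\theta>0$, put

$$\rho(\theta)=\min_{x>0}\frac{(1+x)(1+\theta+\theta x)}{x}\exp\left(\theta x+\frac{\theta x}{1+\theta+\theta x}\right).\tag{4}$$

For $a\in\mathbb N$, let $\xi_a$ be the least positive zero of

$$\sum_{j\ge0}\frac{(-z)^j}{j!\,(1+1/a)^{j(j-1)}}.\tag{5}$$

Finally, grow a box in $\mathbb Z^d$ from a point by repeatedly lengthening a uniformly chosen side by 1. Let $V_s$ be its volume after $s$ steps. The largest possible value of $V_s$ is $v(s)=e^{d\Lambda(1+s/d)}$. Set

$$S=\lfloor(\ell-1)d\rfloor,\qquad\Upsilon=\Big(\mathbb E\prod_{s<S}\sqrt{V_s/v(s)}\Big)^{-2/S}.\tag{6}$$

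We shall see that $1\le\Upsilon\le e^2$, that $\Upsilon\to1$ if $1\ll d\ll(\log n)^{2/3}$, and that $\Upsilon\to e^2$ if $(\log n)^{2/3}\ll d\ll\log n$.

**Theorem 1.** *Let $d=d(n)\to\infty$.*

(i) *If $d\ll\log n$, then*

$$p_c([n]^d,2)=(1+o(1))\frac{\Upsilon\ell}{eV_*}\exp\left(-\int_0^1\log\rho\Big(\frac{2d}{\ell x}\Big)\,dx\right).$$

(ii) *If $d\asymp\log n$, then, writing $a=\lfloor x\rfloor$,*

$$p_c([n]^d,2)=\frac{1+o(1)}{2d^2V_*}\exp\left(\frac1{\ell-1}\int_1^\ell\log\frac{(a+1)^3\,\xi_a}{a\,(a+1-x)^2}\,dx\right).$$

As $\ell\to1$, the expression in (ii) becomes (2). Table 1 evaluates (i). In the single window $d\asymp(\log n)^{2/3}$, the constant $\Upsilon$ is given by the finite average (6), for which we have no closed form.

TABLE 1. *The threshold in Theorem 1(i), with $L=\log n$*

| Range of $d$ | Asymptotic value of $p_cV_*$ |
|---|---|
| $1\ll d\ll L^{1/2}$ | $\ell/e$ |
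| $d\sim cL^{1/2}$ | $(\ell/e)\exp\big(-\int_0^1\log\rho(c^2/x)\,dx\big)$ |
| $L^{1/2}\ll d\ll L^{2/3}$ | $\ell^3/(4e^4d^2)$ |
| $L^{2/3}\ll d\ll L$ | $\ell^3/(4e^2d^2)$ |

Larger values of $r$ reduce to $r=2$ with no loss in the constant.

**Theorem 2.** *Fix $r\ge3$, and let $m=\lceil\log_{(r-2)}n\rceil$. If $1\ll d\ll\log_{(r-1)}n/\log_{(r)}n$, then*

$$p_c([n]^d,r)=(1+o(1))\,p_c([m]^{d-r+2},2).$$

We do not treat larger $d$ when $r\ge3$. The two theorems show exactly where (1) breaks down.

**Corollary 3.** *Fix $r\ge2$, and let $L=\log_{(r-1)}n$. In the ranges of Theorems 1(i) and 2,*

$$p_c([n]^d,r)=\left(\frac{\lambda(d,r)}L\right)^{d-r+1}\exp\left(-(1+o(1))\frac{d^2\log(L/d)}{2L}+o(1)\right).$$

*In these ranges, the first factor is asymptotic to $p_c$ if and only if $d\ll\sqrt{L/\log L}$.*

The idea of the proof is as follows. In high dimension, a box grows most cheaply by absorbing single points at distance exactly 2. A critical droplet contains $\Theta(\log n)$ such points, so we must count the *sets* that can be absorbed in this way to within a factor $e^{o(\log n)}$. Fixing the order in which the sides grow loses too many sets, and summing over all orders counts each too often.

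We therefore explore each set breadth first. This turns it into a tree, in which the parent of a point is the step that brought it within reach. The functions $\rho$ and $\xi_a$ count these trees, and $\Upsilon$ is the cost of keeping the box close to a cube. The series (5) is the one that enumerates acyclic digraphs [16], and the case $a=1$ appears in [5]. The reduction to one growing droplet is in the spirit of [12, 13]. For Theorem 2 we use the slab coupling of [7, 8, 14], with the position-dependent thresholds of [4].

Section 2 contains the tools, and Section 3 proves the upper bounds. Section 4 bounds the probability of a critical droplet in a thickened grid. Section 5 deduces the lower bounds.

## 2. Tools and notation.

Throughout, $d\to\infty$ and $d=O(\log n)$, so $S\asymp\ell d\asymp\log n$. Passing to a subsequence, we assume that each of $\ell$, $\ell/\sqrt d$, $\ell/d$ and $\ell/d^2$ has a limit in $[0,\infty]$. Let $p_*$ be the expression in Theorem 1(i) if $\ell\to\infty$, and that in (ii) otherwise. We assume $p_*/2\le p\le2p_*$.

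The letters $c,C$ denote positive constants. The parameter $\eta$ is a small constant, sent to zero after $n\to\infty$. We use the Harris inequality [10] and the van den Berg–Kesten (BK) inequality [6].

Fix $\nu\ge0$, put $\Omega=[4]^\nu$ and $M=|\Omega|$, and let $A$ be a $p$-random subset of $\mathbb Z^d\times\Omega$. For Theorem 1, only $\nu=0$ is needed.

### 2.1. Boxes.

For a box $R\subset\mathbb Z^d$ with sides $a_1,\dots,a_d$, let $\phi(R)=\sum_i(a_i-1)$. Distances are graph distances. A subset of $\mathbb Z^d\times\Omega$ *spans* $R$ if the two-neighbor closure of its projection to $\mathbb Z^d$ is $R$. Let $P(R)$ be the probability that some subset of $A$ spans $R$.

We recall the standard description of this closure [1, 2, 13]. Start from single points, and repeatedly replace two boxes $R,B$ at distance at most 2 by their bounding box, which has $\phi\le\phi(R)+\phi(B)+2$. The result is a union of boxes at mutual distance at least 3. In particular, every spanned box other than a point is the bounding box of two smaller, disjointly spanned boxes at distance at most 2.

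Put

$$a(s)=1+\lfloor s/d\rfloor,\qquad\omega_k=\log(1+1/k),\qquad u(s)=v(s)/a(s),\qquad f(s)=\sqrt{p\,u(s)}.$$

A box with $\phi\le s$ has volume at most $v(s)$. Its cross-sections have size at most $v(s+a(s)-1)/a(s)\le e\,u(s)$. The increment of $\log u$ at $s$ is $\omega_{a(s)}$, except that it is zero when $d$ divides $s+1$. Hence, for $s\le s'$,

$$\frac d4\log\frac{d+s'}{d+s}-1\le\log\frac{u(s')}{u(s)}\le2d\log\frac{d+s'}{d+s}+2.\tag{7}$$

Let $S_0$ be an even integer nearest to $S-\ell d^{1/3}$. Since $d^{-C}\le p\,u(S)\le d^C$, we have

$$f(S_0)=\exp(-\Theta(d^{1/3})).\tag{8}$$

Let $T(b)$ be the sum of $P(B)$ over boxes with $\phi(B)=b$, taken up to translation.

**Lemma 4.** *For $b\le S_0$ we have $T(b)\le Mp\,d^{3b}\prod_{j<b}f(j)$. Moreover, if $b\le s=\phi(R)<S_0$, then*

$$\sum_BP(B)\le Md^{3b+4}C^be^{-cb\min\{s,d\}}f(s)^{b+2},$$

*where the sum is over boxes $B\not\subset R$ with $\phi(B)=b$ that lie within distance 2 of $R$.*

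*Proof.* We use induction, starting from $T(0)\le Mp$. Suppose the first bound holds up to $s$.

A box in the sum protrudes from $R$ in some direction, in which its shape has at most $2b+4$ placements. It overlaps $R$ in all but at most two other directions. Since $|B|\le2^b$, each shape has at most $d^44^bu(s)$ placements in all. By (7), at least half of the factors $f(j)$ with $j<b$ are at most $Ce^{-c\min\{s,d\}}f(s)$. The second bound follows.

By BK, $T(s')$ is at most the sum of $T(s)\max_R\sum_BP(B)$ over $b\le s<s'$ with $z:=s+b+2-s'\ge0$. Now $f(s)^{b+2}\le f(s)^z\prod_{s\le j<s'}f(j)$. So the ratio of this sum to the claimed bound for $T(s')$ is at most

$$Md^{-2}\sum_{b,z\ge0}C^be^{-cb\min\{b,d\}}\big(d^3f(S_0)\big)^z<1.\qquad\square$$

### 2.2. Words.

A *word* $w\in[d]^{S_0}$ describes the growth of a box from a point. The letter at position $j\ge0$ names the side that is lengthened. Its *level* $k_j$ is the length of that side beforehand, and $V_j$ is the volume beforehand. The *deficit* is $D_j=\log(v(j)/V_j)\ge0$.

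A *round* is a set of positions with a common value of $a(j)$. The word is *ideal* if $k_j=a(j)$ for all $j$. Each level occurs at most $d$ times, so

$$\prod_jk_j\ge\prod_ja(j),\qquad\text{and also}\qquad k_j\le d\,a(j).\tag{9}$$

A pair $(i,k)$ is *present* at time $s$ if side $i$ then exceeds $k$. It is *misplaced* if it is absent and $k<a(s)$, or present and $k>a(s)$. Since $\log V_s$ is the sum of $\omega_k$ over present pairs,

$$D_s=\sum_{(i,k)\text{ misplaced}}|\omega_k-\omega_{a(s)}|.\tag{10}$$

We call position $j$ misplaced when $(w_j,k_j)$ is. Note that lengthening a shortest side never increases the deficit.

Let $F(w)=\exp(-\frac12\sum_{j<S_0}D_j)$, and let $y=\mathbb EF$ for a uniform word. Counting ideal words gives

$$y\ge\prod_{j<S_0}(1-\{j/d\})\ge e^{-S_0},\tag{11}$$

where $\{\cdot\}$ is the fractional part. The same count gives $\Upsilon\le e^2$.

**Lemma 5.** *If $\ell\to\infty$ and $\sum_jD_j\le S\log^4d$, then*

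$$\sum_j\big((a(j)/k_j-1)^++\log^+(k_j/a(j))\big)=o(S).$$

*Proof.* Write $a=a(j)$ and $k=k_j$. Positions with $|k-a|\le\eta a+2$ contribute $O(\eta S+d\log\ell)$ in total.

If $k<(1-\eta)a-2$, then $j$ is misplaced at the preceding $\eta ad/2$ times, and contributes at least $c\eta/k$ to (10) at each. So the sum of $a/k$ over these positions is $O(\eta^{-2}Sd^{-1}\log^4d)$.

If $k>(1+\eta)a+2$ and $j\le S_0-Sd^{-1/2}$, then $j$ is misplaced at the next $c\eta a\sqrt d$ times, and contributes at least $c\eta/a$ at each. So $O(\eta^{-2}Sd^{-1/2}\log^4d)$ positions in all have $k>(1+\eta)a+2$. By (9), each contributes at most $\log d$. $\square$

A *pattern* $\psi$ is a set of *forced* positions $j$, each assigned an earlier position $\psi(j)$. Write $|\psi|$ for their number. Under $\mathbb E_\psi$, we have $w_j=w_{\psi(j)}$ at forced positions, and the other letters are independent and uniform.

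**Lemma 6.**

(a) *We have $y=e^{o(S)}\Upsilon^{-S/2}$. Words with $\sum_jD_j\le5S$ and $D_{S_0}\le d^{1/5}$ contribute at least $e^{-o(S)}y$ to $y$.*

(b) *If $\ell\gg\sqrt d$, then $y=e^{-o(S)}$.*

(c) *If $\ell\ll\sqrt d$, then $y=e^{o(S)}\prod_{j<S_0}(1-\{j/d\})$.*

(d) *If $\ell=O(\sqrt d)$, then $\mathbb E_\psi F\le e^{o(S)}d^{|\psi|/5}y$, uniformly in $\psi$.*

*Proof.* (a) By (11), words with $\sum D_j\le4S$ contribute at least $y/2$. Each has some $m\in[Sd^{-1/5},S/\log^2d]$ with $mD_{S_0-m}\le CS/\log d$, because $\sum1/m\asymp\log d$ over this range. Choose the value of $m$ that accounts for the largest contribution. Replace the last $m$ letters by repeatedly lengthening a shortest side, and continue in this way up to length $S$. The deficit stays below $d^{1/5}$ on this stretch, and the new deficits sum to $o(S)$. Prescribing these letters costs a factor $d^{-(m+S-S_0)}=e^{-o(S)}$. Both claims follow, since $\Upsilon^{-S/2}\le y$.

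(b) Make the first $\lceil\eta\ell\rceil$ rounds ideal. Then use blocks of $md$ letters in which each letter appears $m$ times, and finish with fewer than $md$ ideal letters. Such words have probability $\exp(-O(\eta+m^{-1}\log m)S)$. By (10), their deficits are $O(dm^2/(\eta\ell)^2)=o(1)$. Let $m\to\infty$ and $\eta\to0$.

(c), (d) Words with $\sum D_j>2S$ have $F\le y$, so we discard them.

Suppose first that $\ell\ll\sqrt d$. The number $e_s$ of misplaced pairs is at most $C\ell^2D_s$, so $\sum e_s=o(Sd)$. Call $j$ *typical* if

$$k_j\le a(j),\qquad e_j\le\eta^2d,\qquad\{j/d\}\le1-\eta,\qquad j\le S_0-\eta d.$$

A position that satisfies the last two conditions but not the first is misplaced at the next $\eta d$ times, up to rounding. Hence only $O(\eta S)$ positions are atypical.

At most $d(1-\{j/d\})+e_j$ sides have length at most $a(j)$. So, given the past, an unforced position is typical with probability at most $(1+\eta)(1-\{j/d\})$. Summing over the set of atypical positions gives

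$$\mathbb E_\psi F\le y+e^{O(\eta\log(1/\eta))S}\,\eta^{-|\psi|}\prod_{j<S_0}(1-\{j/d\}).$$

In fact the discarded words contribute at most $e^{-S}$, which is at most the product in (11). This proves (c), and (d) in this range.

Now let $\ell\asymp\sqrt d$. Apart from $O(S/\log^2d)$ positions at the two ends, divide the positions into blocks of length $B=\lfloor d^{0.9}\rfloor$. We arrange that the blocks have $a(j)\ge\ell/\log^2d$ and $j\le S_0-d$. Group words into classes by permuting letters within blocks, and consider a class containing a word with $\sum D_j\le2S$.

For that word, put $\Delta_j=|\omega_{k_j}-\omega_{a(j)}|$. If $|k_j-a(j)|\ge3$, then $j$ contributes at least $c\Delta_j$ to (10) at $d$ different times. Otherwise $\Delta_j\le C\ell^{-2}\log^4d$. Summing over the blocks,

$$\sum_j\Delta_j\le C\ell\log^4d.$$

A permutation of a block leaves unchanged the set of pairs that the block creates. Hence $\log F$ varies over the class by $O(B\ell\log^4d)=o(S)$.

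Call a letter *heavy* in a block if it appears there more than $d^{0.06}$ times. At least half of its appearances have $\Delta_j\ge cd^{0.05}/\ell^2$. So heavy letters occupy $O(Sd^{-0.04})$ positions in total.

Consider a block with letter multiplicities $\mu_i$ and $m$ forced positions. Given the earlier letters, an arrangement that obeys $\psi$ is determined by its unforced positions. Suppose $m_i$ forced positions carry the letter $i$. The proportion of arrangements that obey $\psi$ is then at most

$$\frac{(B-m)!}{B!}\sum_{(m_i)}\prod_i\binom{\mu_i}{m_i}m_i!\le\frac{\max\prod_im_i!}{m!}.$$

We have $m!\ge e^{-o(B)}d^{0.89m}$. Apart from heavy letters, $\prod m_i!\le d^{0.06m}$. So a proportion at most $e^{o(S)}d^{-0.83|\psi|}$ of the class obeys $\psi$. Since $\mathbb E_\psi F=d^{|\psi|}\,\mathbb E[F;\,w\text{ obeys }\psi]$, part (d) follows. $\square$

Parts (a)–(c) give the limits of $\Upsilon$ stated in the Introduction.

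### 2.3. Parents and trees.

Let $R_0\subset R_1\subset\cdots$ be boxes, with $R_0$ a point. *Step* $t$ takes $R_{t-1}$ to $R_t$. Each added layer is recorded by a letter and a sign, and we call a signed letter a *face*.

Step $t$ is *regular* if it absorbs a point $x_t$ at distance exactly 2. It is then either *straight*, advancing one face twice, or *diagonal*, advancing two faces once each. Put $g_j=\sqrt{pV_j/k_j}$. If the step occupies positions $j$ and $j+1$ and its faces are given, then $p$ times the number of choices for $x_t$ is

$$g_jg_{j+1}\quad\text{(straight)},\qquad\frac{g_jg_{j+1}}{\sqrt{(k_j+1)k_{j+1}}}\quad\text{(diagonal)}.\tag{12}$$

The *parent* $\pi(t)$ of a regular step is the least $\sigma$ such that $x_t$ is within distance 2 of $R_\sigma$. No step strictly between $\pi(t)$ and $t$ advances a face of step $t$. If $\sigma=\pi(t)\ge1$, there are two possibilities:

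- step $\sigma$ advances a face of step $t$, in which case $t$ is an *heir* of $\sigma$;
- it does not, in which case $x_t$ has a coordinate in a layer added at step $\sigma$.

Give the points of $\mathbb Z^d$ independent uniform labels. The regular steps are *sorted* if the pair $(\pi(t),\text{label of }x_t)$ increases lexicographically with $t$. This requires $\pi$ to be nondecreasing. It then has probability $\prod_\sigma1/c_\sigma!$, where $c_\sigma$ is the number of children of $\sigma$.

When the sides have length about $a$, the parent structure is modeled by the following weighted trees, with $\theta=2d/a$. A node is straight, with one face, or diagonal, with two. It has at most one heir through each face, and any number of other children. The weights are:

| Child | Straight | Diagonal |
|---|---|---|
| Heir | $1$ | $\theta$ |
| Not an heir | $2\theta$ | $\theta^2$ |

The children of each node are listed in order, and a list of $c$ children carries a further factor $1/c!$. Let $\alpha(z)$ and $\beta(z)$ be the generating functions, by number of nodes, of trees with a straight and a diagonal root. Then

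$$\alpha=z(1+x)e^Y,\qquad\beta=z(1+x)^2e^Y,\qquad\text{where }x=\alpha+\theta\beta,\quad Y=2\theta\alpha+\theta^2\beta.\tag{13}$$

These equations give $\alpha=x/(1+\theta+\theta x)$ and $\beta=\alpha(1+x)$, and they show that $1/z$ equals the expression minimized in (4).

For bounded sides we need a different model. Suppose that steps $t_0+1,\dots,t_0+m$ are diagonal, with distinct letters all of level $a$. Put $q=(1+1/a)^2$. For a uniform choice of $x_t$,

$$\mathbb P(\pi(t)\le\sigma)=q^{-(t-1-\sigma)}\qquad(t_0\le\sigma<t).$$

We may therefore generate parents and labels from independent exponential variables $E_t$ of mean 1. The parent is $t-1-\lfloor E_t/\log q\rfloor$ whenever this exceeds $t_0$, and the fractional part gives the label. Among such steps, being sorted means that $E_{t+1}<E_t+\log q$. Let $\tau(m)$ be the probability that $E_1,\dots,E_m$ satisfy all these inequalities.

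**Lemma 7.**

(a) *The function $\rho$ is increasing, and $\rho(\gamma\theta)\le\gamma^2\rho(\theta)$ for $\gamma\ge1$. Also $1\le\rho(\theta)\le e^{C\sqrt\theta}$, and $\rho(\theta)\sim e\theta^2$ as $\theta\to\infty$.*

(b) *The weight $\beta_m$ of trees with $m$ nodes and a diagonal root satisfies $\limsup\beta_m^{1/m}\ge\rho(\theta)$.*

(c) *For fixed $a$, we have $\tau(m)^{1/m}\to1/\xi_a$. The event defining $\tau(m)$ and the event $E_1<\log q$ hold together with probability at least $c\,\xi_a^{-m}$.*

*Proof.* (a) The expression in (4) increases with $\theta$ and is at least $\max\{1,e\theta^2\}$. For the upper bounds, replace $x$ by $x/\gamma$, or take $x=\theta^{-1/2}$ or $x=1/\theta$.

(b) By (13), $\beta(z)$ can be finite only if $1/z\ge\rho(\theta)$.

(c) The probability that $E_1,\dots,E_j$ violate all $j-1$ inequalities is $q^{-\binom j2}/j!$. By inclusion–exclusion, $\sum\tau(m)z^m$ is the reciprocal of (5). Also $\tau$ is submultiplicative, and $\tau(m)\ge(1-1/q)\tau(m-1)$. Pringsheim's theorem now gives the limit, and Fekete's lemma gives $\tau(m)\ge\xi_a^{-m}$.

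The bound $\tau(m)\ge(1-1/q)\tau(m-1)$ also shows that, for a large constant $H$, the event keeps half its probability when we require $E_1\le H$. Now prefix a bounded number of variables that rise from below $\log q$ to above $H$ in increments smaller than $\log q$. $\square$

### 2.4. The first moment.

With $a=a(j)$, define

$$\rho_j=\rho(2d/a)\ \text{ if }\ell\to\infty,\qquad\rho_j=\frac{2d^2}{\xi_a\sqrt{a(a+1)}}\ \text{ if }\ell=O(1).$$

The probability of a critical droplet at a given site will turn out to be about

$$\Phi=p\,y\prod_{j<S_0}f(j)\sqrt{\rho_j}.$$

**Lemma 8.** $n^d\Phi=e^{o(S)}(p/p_*)^{S/2}$.

*Proof.* Extending the product to $j<S$ changes its logarithm by $O(\ell d^{2/3})=o(S)$. The trapezoid rule is exact for $\log v$, so (3) and integration by parts give

$$\sum_{j<S}\log\frac{v(j)}{V_*}=-2d\log n-\tfrac12\log V_*+O(1).$$

Since $\log p=-\log V_*+o(S)$, we obtain

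$$\log(n^d\Phi)=\frac S2\log(pV_*)-\frac54\log V_*+\frac12\sum_{j<S}\log\frac{\rho_j}{a(j)}+\log y+o(S).$$

If $\ell\to\infty$, then $\log V_*=o(S)$ and the average of $\log a(j)$ is $\log\ell-1+o(1)$. Apply Lemmas 6(a) and 7(a).

If $\ell$ is bounded, write $a=\lfloor x\rfloor$. Then $\log V_*=d\int_1^\ell\log(1+1/a)\,dx$. By Lemma 6(c), $\log y=d\int_1^\ell\log(a+1-x)\,dx+o(S)$. Substituting gives the claim. $\square$

## 3. The upper bounds.

In this section $\Omega$ plays no part. Put $J=S_0/2$. A sequence $0=x_0,\dots,x_J$ is *tight* if each $x_t$ is at distance exactly 2 from the bounding box $R_{t-1}$ of the earlier points. Let $Z$ be the number of sets underlying tight sequences with $|R_J|\ge v(S_0)e^{-d^{1/5}}$.

**Proposition 9.** $Zp^{J+1}\ge e^{-o(S)}\Phi$.

*Proof.* Given a set and its labels, at most one ordering is tight and sorted. Indeed, the next point must have the least parent and label among the remaining points within distance 2. So $Z$ is at least the sum, over the relevant tight sequences, of the probability of being sorted.

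We can always make a step *plain*, meaning that its parent is the preceding step. Give each of its letters the sign with which that letter was last used. If the step shares a letter with its predecessor, it is automatically an heir. Otherwise, place one coordinate in a layer added by the predecessor. By (12), $p$ times the number of choices is at least

$$c\,g_jg_{j+1}/\hat k^2,\tag{14}$$

where $\hat k$ is the largest level in the two steps.

*Case 1: $\ell\gg d$.* Repeat the word $1,1,2,2,\dots,d,d$ with positive signs. Distinct tight sequences with this word give distinct sets, so $Zp^J\ge\prod g_j$. By (10), $D_j\le Cd/a(j)^2$, so $\sum D_j=O(d^2)=o(S)$. Also $|k_j-a(j)|\le1$, and $\sum\log\rho_j=O(d\sqrt{d\ell})=o(S)$. This suffices.

*Case 2: $\ell=O(1)$.* Use all ideal words. Make plain every step that meets two rounds, and the first step lying within each round. Apply Lemma 7(c) to the remaining steps of the round. The condition $E_1<\log q$ ensures that their parents are no earlier than the plain step.

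Each such step has four choices of signs and arises from two orders of its letters. Up to a bounded factor per round, it therefore contributes

$$\frac{2g_jg_{j+1}}{\xi_a\sqrt{a(a+1)}}=\frac{f(j)f(j+1)\rho_j}{d^2}.$$

Sum over the ideal words and apply Lemma 6(c).

*Case 3: $1\ll\ell\ll d$.* Use the words of Lemma 6(a), and split the steps into batches of a large constant size $m$. Discard words in which more than $\eta S/m$ letters repeat one of the preceding $2m$ letters. These have probability at most $2^S(2m/d)^{\eta S/m}$, which is negligible by (11).

Call a batch *clean* if its letters are distinct and its levels are within a factor $1\pm\eta$ of $a(j)$, with $a(j)\ge m/\eta$. By Lemma 5, all but $O(\eta S)$ steps lie in clean batches.

Make plain the first step of every batch and all steps of unclean batches. In a clean batch, give each later step a parent inside the batch. For a prescribed parent, a proportion $(2+O(\eta))/a$ of the points in (12) qualifies. The sum of $\prod1/c_\sigma!$ over nondecreasing parent functions is $m^{m-1}/m!$, by Cayley's formula.

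Allowing for signs and letter order, each step thus contributes $4e\,g_jg_{j+1}/a^2$, up to a factor $\exp(O(\eta+m^{-1}\log m))$. This agrees with $g_jg_{j+1}\rho_j/d^2$. By (14) and Lemma 5, the plain steps lose only $\exp(O(\eta+1/m)S)$. Lemma 5 also gives $\prod g_j\ge e^{-o(S)}F\prod f(j)$. Sum over the words, and let $m\to\infty$ and $\eta\to0$.

*Case 4: $\ell\asymp d$.* For about the first $\eta\ell$ rounds, use all ideal words with plain steps, ending at a cube. This loses $e^{O(\eta S)}$. From then on, $\theta=2d/a$ lies in a compact interval. By Lemma 7(b) and continuity, for each such $\theta$ we can choose $m\ge1/\eta$ from a fixed finite set so that $\beta_m\ge(e^{-\eta}\rho(\theta))^m$.

Proceed in *epochs* of $d$ batches. Each batch realizes a tree with $m$ nodes in breadth-first order, with a plain diagonal step as its root. An heir takes the relevant face from its parent. Every other face is given a letter that has not yet been used in the batch, and has been used fewer than $2m/\eta$ times in the epoch. At least $(1-2\eta)d$ letters are always allowed.

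While all sides are $(1+o(1))a$, these choices and (12) reproduce the tree weights up to $e^{O(\eta)}$ per step. Each root loses a bounded factor.

It remains to keep the sides balanced. An epoch has at most $(Cm)^d$ possible vectors of side increments, so we keep only the vector of greatest total weight. Permute the letters so that larger increments go to shorter sides. Adding two oppositely ordered vectors gives a vector whose range is at most the larger of their ranges. So the sides always differ by $O(m/\eta)$, and $D_j=o(1)$.

Finish the last $O(md)$ positions with plain steps, lengthening shortest sides. The total loss is $\exp(O(\eta\log(1/\eta))S)$. $\square$

Put $h=\lceil\log^2n\rceil$, and fix a small $\varepsilon>0$.

**Proposition 10.** *If $p=(1+\varepsilon)p_*$, then $Q=[h]^d$ is internally filled under the two-neighbor rule with probability at least $e^{c\varepsilon S}(h/n)^d$.*

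*Proof.* Let $A_1,A_2$ be independent subsets of $Q$ with densities $p_1=(1+\varepsilon/2)p_*$ and $p_2=\varepsilon p_*/3$. It suffices to fill $Q$ using their union. Evaluate $\Phi$ and $T$ at $p_1$.

The cube $Q$ contains at least $ch^dZ/(J+1)$ distinct translates $X$ of the sets counted by $Z$. For such a set, with bounding box $R$, let $\mathcal E_X$ be the event that $X\subset A_1$ and no subset of $A_1\setminus X$ spans a box $B$ of either of these kinds:

- $\phi(B)<S_0/4$, and $B$ is within distance 2 of $R$;
- $S_0/4\le\phi(B)\le S_0/2+2$.

By Lemma 4, the sum of $P(B)$ over these boxes is at most

$$Cd^2v(S_0)\sum_b2^bT(b)+h^d\sum_{b\ge S_0/4}T(b)=O(\ell)=o(S).$$

Harris's inequality gives $\mathbb P(\mathcal E_X)\ge p_1^{J+1}e^{-o(S)}$. On $\mathcal E_X$, the only box of $[A_1]$ with $\phi\ge S_0/4$ is $R$, and $A_1\cap R=X$. So these events are disjoint. By Proposition 9, their union has probability at least $e^{-o(S)}h^d\Phi$.

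Now grow $R$ to $Q$, always adding a layer to a shortest side. This succeeds if each layer meets $A_2$. The layer added when $\phi=s$ has at least $u(s)e^{-d^{1/5}}$ sites. By (7) and (8), the first $C\ell d^{1/3}$ layers each meet $A_2$ with probability at least $e^{-Cd^{1/3}}$. All the remaining layers do so with probability at least $e^{-C\ell}$. The product is $e^{-o(S)}$, and Lemma 8 finishes the proof. $\square$

A *near-cube* of side $t$ is a box with all sides in $\{t,t+1\}$. Let $q_j(t)$ be the largest probability that such a box in $\mathbb Z^{d+j}$ is not internally filled under the $(2+j)$-neighbor rule. Let $\pi_j(s)$ be the probability that a cube of side $s$ is internally filled under this rule. Note that $q_{-1}(t)\le\exp(-pt^{d-1})$.

A filled box extends by one layer if that layer is internally filled with the threshold lowered by 1. Writing $\Sigma=\sum_{s'\ge s}q_{j-1}(s')$, we obtain, for $t\ge s$,

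$$q_j(t)\le1-\pi_j(s)(1-2d\Sigma),\qquad q_j(t)\le\exp\big(-\lfloor t/s\rfloor^{d+j}\pi_j(s)\big)+(4t)^{2d}\Sigma.\tag{15}$$

The first bound grows a fixed cube. The second finds a filled cube and requires every large layer to be filled.

*Proof of the upper bound in Theorem 1.* We have $ph^{d-1}\ge h^2$. Apply the second bound in (15) with $j=0$, $s=h$ and $t=n$. Proposition 10 gives $q_0(n)\to0$. $\square$

For Theorem 2 we change notation. The grid will be $[\bar n]^{d+\nu}$, where

$$\nu=r-2,\qquad n=\lceil\log_{(\nu)}\bar n\rceil,\qquad d\log\log n\ll\log n.\tag{16}$$

Thus $(\log n)^{Cd}=e^{o(S)}$ for every constant $C$. By Theorem 1, it suffices to show that the threshold is asymptotic to $p_*$.

*Proof of the upper bound in Theorem 2.* Let $p=(1+\varepsilon)p_*$. We find numbers $t_j$ such that $q_j(t)\le\exp(-c\log^2t)$ for all $t\ge t_j$.

Take $t_0=\lceil n/\log^{20}n\rceil$. Proposition 10 and (16) give $\pi_0(h)\ge(\log^3n/t_0)^d$. The claim for $j=0$ follows from (15): use the first bound to pass from side $h$ to side $s=h+\lceil\log^2t\rceil$, and then use the second.

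A $d$-dimensional near-cube is filled under the two-neighbor rule if its $d$ edges at one corner are occupied. Combining this with (15), every such near-cube is filled with probability at least $\exp(-C\log^4n)$. Building layer by layer gives

$$\pi_1(t_0)\ge\exp(-t_0\log^6n).$$

For $j\ge2$, trivially $\pi_j(t_{j-1})\ge p^{\,t_{j-1}^{2d}}$. Let $t_j$ be the reciprocal of the relevant lower bound, rounded up. The claim for $j$ follows from (15) in the same way, now with $s=\lceil\sqrt t\rceil$.

Finally, $\log t_1\le n/\log^{13}n$, and $\log\log t_j\le3d\log t_{j-1}$ for $j\ge2$. Hence $\log_{(\nu)}t_\nu\le n-1$, and so $\bar n\ge t_\nu$. $\square$

## 4. Percolation on $[n]^d\times[4]^\nu$.

Give the site $(x,c)\in\mathbb Z^d\times\Omega$ the threshold $2+|\{i:c_i\in\{2,3\}\}|$. We call $c$ its *color*. A color is *outer* if its threshold is 2. A connected set is *small* if the bounding box of its projection has $\phi<S_0$.

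**Theorem 11.** *The probability that the closure of $A$ in $[t]^d\times\Omega$ has a component that is not small is at most $t^de^{o(S)}\Phi$.*

In this section, an event is *negligible* if its probability is $O(e^{-S}\Phi)$.

### 4.1. Chains.

Start with the sites of $A$ as one-element *pieces*. The *box* of a piece is the bounding box of its projection. Merge two pieces if their boxes are within distance 1. If the distance is exactly 2, merge them in either of these cases:

- both are singletons, or neither is;
- one is a singleton $(x,c)$ with $c$ outer, and the closure of the other contains a site of color $c$ at distance 2 from $(x,c)$.

Each piece spans its box, and its closure projects into that box.

When no merge is possible, the union of the closures is closed. To see this, suppose a new site could be infected. It has infected neighbors from at least two pieces. Their boxes are at distance at least 2, so its projection lies in none of them, and each piece supplies exactly one neighbor, of the same color as the site. If that color is outer, two of the pieces can be merged. Otherwise there are three pieces, and two of them are both singletons or both not. Either case is a contradiction.

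Thus, if some component is not small, a piece with $\phi\ge S_0$ is eventually formed. Trace back the first such piece. At each merge follow the piece with larger $\phi$, breaking ties in favor of more sites. We obtain a *history*: a single site, followed by disjoint pieces attached one at a time. There are $t^d$ possible projections of the first site, and we assume it projects to the origin.

Omitting the pieces that do not enlarge the box leaves a *chain*. This is a sequence of boxes $B_0=\{0\},B_1,\dots,B_J$ with the following properties, where $R_t$ is the bounding box of $B_0,\dots,B_t$, $s_t=\phi(R_t)$ and $b_t=\phi(B_t)$:

$$\operatorname{dist}(B_t,R_{t-1})\le2,\qquad B_t\not\subset R_{t-1},\qquad b_t\le s_{t-1},\qquad s_{J-1}<S_0\le s_J.$$

A chain *occurs* if its boxes are spanned by disjoint subsets of $A$. By BK, this has probability at most $\prod P(B_t)$.

The *waste* of step $t$ is $z_t=s_{t-1}+b_t+2-\min\{s_t,S_0\}\ge0$. Steps with $b_t=z_t=0$ are regular, and we call the others *irregular*.

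A *skeleton* of the chain consists of its signed word, cut off at length $S_0$, the division of this word into steps, and the numbers $b_t$. The letters within a step may be listed in any order. A position is *bulky* if its step has $b_t\ge1$. The *penalty* of the skeleton is

$$\mathcal P=\sum_{j\text{ not bulky}}D_j+\sum_t\big(b_t\min\{s_{t-1},d\}+z_td^{1/3}\big).$$

A chain is *good* if all its skeletons have $\mathcal P\le S\log^2d$.

**Lemma 12.** *The event that some chain that is not good occurs is negligible. Every skeleton of a good chain has the following properties.*

(a) *The sum of $b_t+z_t+2$ over irregular steps is at most $Sd^{-1/4}$.*

(b) *If $\ell=O(d^2)$, then $\sum_jD_j\le CS\log^3d$.*

(c) *If $\ell\to\infty$, then $\sum_j(\min\{a(j),d^{3/2}\}/k_j-1)^+=o(S)$.*

(d) *If $\ell=O(\sqrt d)$, then $\sum_{j\text{ bulky}}D_j=o(S)$.*

*Proof.* Fix a skeleton, and sum $\prod P(B_t)$ one step at a time.

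- A regular step contributes at most $M$ times (12).
- Any other step with $b_t=0$ has a single position $j$, and contributes at most $CdMg_j^2\le Cd\,g_jf(j)$.
- Steps with $b_t\ge1$ are covered by Lemma 4.

Now $g_j=f(j)e^{-D_j/2}\sqrt{a(j)/k_j}$. By (8) and (9), the total is therefore at most

$$d^{CS}e^{-c\mathcal P}\,p\prod_jf(j).\tag{17}$$

There are at most $(4d)^S$ signed words with a division into steps, and the sums over the $z_t$ converge. Since $\Phi\ge e^{-S}p\prod f(j)$, the first claim follows.

For (a), the penalty bounds $\sum z_t$, and it bounds $\sum b_t$ over steps with $s_{t-1}\ge d^{1/3}$. The earlier steps have $\sum b_t=O(d^{2/3})$.

A step with $b_t\ge1$ has at most $3b_t$ positions, each at most $4s_{t-1}$. Hence

$$\sum_{j\text{ bulky}}\min\{j,d\}\le CS\log^2d.\tag{18}$$

If $\ell=O(d^2)$, then $D_j\le\log v(j)\le C\min\{j,d\}\log d$. This gives (b), and then (c) by Lemma 5. If $\ell\gg d^2$, the sum in (c) is at most $\sum_{k<d^{3/2}}d^{5/2}/k=o(S)$.

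For (d), put $j_0=\min\{d,S_0\}/2$. Deficits are nondecreasing during the first round, so (b) gives $D_j\le C\ell\log^3d$ for $j\le j_0$. Since $D_{j-1}\ge D_j-1$, it also gives $D_j\le C\sqrt S\log^2d$ for every $j$. By (18), there are $O(\sqrt S\log d)$ bulky positions up to $j_0$, and $O(\ell\log^2d)$ beyond it. The sum in (d) is thus $O(\ell\sqrt S\log^4d)=o(S)$. $\square$

### 4.2. One color suffices.

The next lemma shows that the thickness $\Omega$ does not help the droplet. It is trivial when $\nu=0$.

**Lemma 13.** *Apart from a negligible event, there is a color $c$ such that all but $Sd^{-1/9}$ of the one-point boxes in the chain come from a site of color $c$ in the history.*

*Proof.* We may assume that the chain is good. Consider the omitted pieces. For each piece with several sites and a one-point box, attached before the last step, count one spare site as a further omitted piece.

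All these pieces span boxes inside $R_{J-1}$, disjointly from each other and from the chain. For small $c>0$, Lemma 4 and (8) give

$$\sum_{B\subset R_{J-1}}P(B)e^{c(\phi(B)+2)d^{1/3}}\le\ell,$$

with each term at most $1/2$. Summing over multisets of boxes therefore costs a factor at most $e^{2\ell}$. Comparing with (17), we may assume that the omitted boxes have $\sum(\phi+2)\le Sd^{-1/4}$.

Call the following boxes *exceptional*: the omitted ones, $B_0$, $B_1$, $B_J$, those of irregular steps, and those of pieces with several sites. They have $\sum(\phi+2)\le\mu:=CSd^{-1/4}$. Every other step attaches a singleton of outer color under the last merging rule.

Let $E$ be the two-neighbor closure of all the exceptional boxes. At a given step, let $K_c$ be the two-neighbor closure of $E$ together with the $n_c$ earlier unexceptional points of color $c$. Then

$$(E\times\Omega)\cup\bigcup_{c\text{ outer}}(K_c\times\{c\})$$

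is closed. Indeed, a site outside this set has at most one neighbor in it of its own color. It has at most one neighbor in it of another color, and none if its own color is outer.

An unexceptional point of color $c$ must therefore lie within distance 2 of $K_c$. The skeleton fixes one of its coordinates. The boxes of $K_c$ have $\sum(\phi+2)\le2n_c+\mu$, and (7) gives $u(s)/(s+2)\le Cu(s')/(s'+2)$ for $s\le s'$. So there are at most $d^3u(2n_c+\mu)$ choices for the point.

Call such a step $t$ *minor* if $s_{t-1}\ge Sd^{-1/8}$ and $2n_c+\mu\le\frac34s_{t-1}$. By (7), a minor step has at most $e^{-cd^{7/8}}u(s_{t-1})$ choices. Repeat the summation leading to (17), choosing first the skeleton, then the exceptional boxes and the colors, and then the remaining points in order. It shows that having more than $Sd^{-1/2}$ minor steps is negligible.

Once $s=s_{t-1}\ge Sd^{-1/8}$, an unexceptional step that is not minor has $2n_c\ge0.7s$. Every other color then has $2n_{c'}\le0.3s$. For the next such step to have a different color, at least $0.2s$ minor steps must intervene. So all such steps have the same color. $\square$

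### 4.3. Proof of Theorem 11.

Label the points of $\mathbb Z^d$, and rebuild the chain from $B_0$ as follows. An unused box is *available* if it is within distance 2 of the current box, is not contained in it, and has no larger $\phi$. Always add the box that became available first, breaking ties between points by their labels.

Some box is available until $\phi$ reaches $S_0$, namely the first box in the old order that is not yet contained in the current box. We obtain an occurring chain whose regular steps are sorted. By Lemma 12, we may assume that it is good.

By Lemma 13, we may charge each regular step $p$ instead of $Mp$, at a total cost $e^{o(S)}$. By Lemma 12(a), there are $e^{o(S)}$ choices for the locations, signs and parameters $b_t,z_t$ of the irregular steps. Fix these choices.

The bounds in the proof of Lemma 12, together with (9) and Lemma 12(a),(d), show the following. For a given word, the contribution of the irregular steps, multiplied by $\prod g_j$ over the regular positions, is at most

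$$e^{o(S)}F^*(w)\prod_jf(j).\tag{19}$$

Here $F^*=F$ if $\ell=O(\sqrt d)$, and $F^*=1$ otherwise. It remains to account for the letters, the signs, the other factors in (12), and the probability of being sorted.

*Case 1: $\ell=O(1)$.* A position with $k_j\ne a(j)$ is misplaced at about $\sqrt d$ times, unless it is within $\sqrt d$ of $S_0$ or of the boundary of a round. By Lemma 12(b), there are $O(\sqrt d\log^3d)$ such positions in all.

Split the steps into blocks of a large constant size $m$. All but $o(S)$ steps lie in blocks that are regular, lie within one round, and have $k_j=a(j)$ throughout. Such a block has distinct letters, so the exponential representation of Section 2.3 applies.

Suppose that exactly its first $i$ steps have parents before the block. Keeping only the sorting constraints inside the block, we see that uniformly chosen points satisfy them with probability at most

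$$\sum_{i=0}^mq^{-\binom i2}\tau(m-i)\le(e^\eta/\xi_a)^m,$$

by Lemma 7(c). Each step also contributes $2/\sqrt{a(a+1)}$, from (12), the signs and the letter order. This gives $e^\eta\rho_j/d^2$ per step. Summing (19) over words supplies the factor $d^{S_0}y$, and the total is at most $e^{O(\eta)S}\Phi$.

*Case 2: $\ell\to\infty$.* Let $\tilde a(j)$ be the largest power of $1+\eta$ not exceeding $\min\{a(j),d^{3/2}\}$. By Lemma 12(c), there are integers $m_j\ge0$ such that

$$\tilde a(j)/k_j\le\zeta_j:=1+\eta+\eta m_j,\qquad\sum_jm_j=o(S).$$

There are $e^{o(S)}$ choices for these integers, so we fix them too. For step $\sigma$, let $\tilde a_\sigma$ be the value of $\tilde a$ at its first position, and put

$$\theta_\sigma=2d/\tilde a_\sigma,\qquad\zeta(\sigma)=\tfrac12\sum_{j\in\sigma}\zeta_j.$$

For the initial point, take $\tilde a_0=\zeta(0)=1$.

A *structure* specifies, for each step, the ordered list of its regular children. For each child it records whether the child is straight or diagonal, and whether it is an heir through a particular position of the parent. The regular steps appear in the order obtained by concatenating these lists.

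A structure determines a pattern $\psi$. An heir copies a letter from its parent, and a straight step repeats its own first letter. We list the copied letter first. For any other diagonal step, we average over the two orders of its letters.

Consider a child of $\sigma$. Each unforced letter has $d$ values and two signs. If the child is diagonal, the extra factor in (12) is at most $\sqrt{\zeta_j\zeta_{j+1}}/\tilde a_\sigma$. If it is not an heir, at most a proportion $2\zeta(\sigma)/\tilde a_\sigma$ of its possible points have parent $\sigma$.

After extracting $\prod\sqrt{\zeta_j}\le e^{O(\eta)S}$, we obtain the tree weights of Section 2.3 at $\theta_\sigma$, with those of non-heirs multiplied by $\zeta(\sigma)$. Sorting supplies the factors $1/c_\sigma!$. The unforced letters of irregular steps cost only $e^{o(S)}$. Thus the required probability is at most

$$e^{O(\eta)S}\,p\prod_jf(j)\sum_{\text{structures}}(\text{weight})\cdot\mathbb E_\psi F^*.\tag{20}$$

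We claim that the total weight of all structures is at most $e^{O(\eta)S}\prod_j\sqrt{\rho_j}$.

For each $\theta$, choose $x$ within a factor $e^\eta$ of optimal in (4). We may take $x=\theta^{-1/2}$ for small $\theta$, $x=1/\theta$ for large $\theta$, and the minimizer in between. Put $\alpha=x/(1+\theta+\theta x)$, $\beta=\alpha(1+x)$ and $Y=2\theta\alpha+\theta^2\beta$. Then $Y=O(1)$, $x=O(d^{1/4})$, and

$$\frac{(1+x)e^Y}{\alpha}=\frac{(1+x)^2e^Y}{\beta}\le e^\eta\rho(\theta).\tag{21}$$

Multiply the weight of each straight or diagonal child of $\sigma$ by $\alpha_\sigma$ or $\beta_\sigma$, respectively. The modified weights of all lists at $\sigma$ sum to at most

$$N_\sigma=(1+x_\sigma)^{n_\sigma}e^{Y_\sigma\zeta(\sigma)}.$$

Here $n_\sigma$ is 1 for a straight step, 2 for a diagonal step, and otherwise the number of positions of the step.

Dividing by $N_\sigma$ gives a subprobability distribution on lists, from which we can generate structures one step at a time. So the total weight is at most the maximum, over structures, of $\prod_\sigma N_\sigma$ divided by the product of the factors $\alpha$ and $\beta$.

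Each such factor is evaluated at the parent, and we wish to evaluate it at the child instead. For any $\sigma$, the regular steps $t$ with $\pi(t)\le\sigma<t$ advance disjoint sets of faces, so there are at most $2d$ of them. The parameters change $O(\eta^{-1}\log\ell)$ times, each time by a bounded factor. The replacement therefore costs $e^{o(S)}$, since $d\log\ell=o(S)$.

The irregular steps and the excess in $\zeta(\sigma)$ cost $e^{O(\eta)S}$. The claim now follows from (21) and Lemma 7(a).

If $\ell\gg\sqrt d$, then $F^*=1$ and $y=e^{-o(S)}$, so (20) is at most $e^{O(\eta)S}\Phi$.

If $\ell=O(\sqrt d)$, Lemma 6(d) gives $\mathbb E_\psi F^*\le e^{o(S)}d^{|\psi|/5}y$. Absorb the factor $d^{|\psi|/5}$ into the weights of the children. This replaces $N_\sigma$ by

$$\big(1+d^{2/5}\alpha+d^{1/5}\theta\beta\big)^{n_\sigma}\exp\big(\zeta(\sigma)(2d^{1/5}\theta\alpha+\theta^2\beta)\big).$$

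Since $\theta\ge c\sqrt d$ and $\alpha,\beta\sim\theta^{-2}$, the product of the $N_\sigma$ changes by only $e^{o(S)}$. Again (20) is at most $e^{O(\eta)S}\Phi$. Letting $\eta\to0$ proves Theorem 11. $\square$

## 5. Proofs of Theorems 1 and 2.

The upper bounds were proved in Section 3. Let $p=(1-\varepsilon)p_*$.

*Proof of Theorem 1.* Apply Theorem 11 with $\nu=0$ and $t=n$. By Lemma 8, the probability of percolation is at most $e^{-c\varepsilon S}$. $\square$

*Proof of Theorem 2.* We use the notation (16), and allow constants to depend on $\varepsilon$. For $0\le j\le\nu$, let $\mathcal C_j(t)$ be $[t]^{d+j}\times[4]^{\nu-j}$. The threshold of a site is $2+j$ plus the number of its last $\nu-j$ coordinates that lie in $\{2,3\}$. Thus $\mathcal C_\nu(\bar n)$ is the original model. Put

$$n_0=\lceil n\log^4n\rceil,\qquad n_j=\lfloor\exp(n_{j-1}/\log^3n_{j-1})\rfloor.$$

Then $n_{\nu-1}<\bar n\le n_\nu$. For $j=0$, *small* has the meaning given in Section 4. For $j\ge1$, a connected set is small if its extent in each long direction is at most $n_{j-1}/3$. We prove two statements by induction on $j$.

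- **(A$_j$)** For $t\le n_j$, the closure in $\mathcal C_j(t)$ has a component that is not small with probability at most $\gamma_j(t):=(t/n_j)^dn_j^{-c}$.
- **(B$_j$)** For each site $x$, the expected number of sites that lie with $x$ in a small, connected, internally filled set is at most $\delta_j^d$, where $\delta_j\to0$.

Statement (A$_0$) follows from Theorem 11, Lemma 8 and (16). For (B$_0$), the bounding box of the projection of such a set is spanned. By Lemma 4, the expectation is at most $M\sum_{b<S_0}v(b)^2T(b)=O(p)$. This suffices because $\ell\to\infty$.

Let $j\ge1$, and write $N=n_{j-1}$, $\delta=\delta_{j-1}$ and $\gamma=\gamma_{j-1}$. For $t\le N$, let $\chi(t)$ be the probability that the closure in $\mathcal C_j(t)$ crosses a given long direction.

Cut this direction into slabs of thickness 4, lower the thresholds on the two faces of each slab by 1, and run the slabs independently. Each is a copy of $\mathcal C_{j-1}(t)$. The true closure within a slab is contained in the closure of this copy, since only sites on the faces have an outside neighbor, and each has at most one.

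Suppose that $m$ consecutive slabs are crossed and that all their components are small. A shortest sequence of components making the crossing has at least $m$ members. They are disjoint and internally filled, and the exit site of one determines the entry site of the next. By BK and the induction hypothesis, the probability that these slabs are crossed is at most

$$m\gamma(t)+2Mt^{2d}\delta^{dm}.$$

For $m=\lceil\log N\rceil$ this is less than $1/2$, and disjoint groups of slabs are independent. Taking this value of $m$, and then $m=\lfloor t/4\rfloor$, gives

$$\chi(t)\le2^{-\lfloor t/(4\lceil\log N\rceil)\rfloor},\qquad\chi(t)\le t\gamma(t)+2Mt^{2d}\delta^{d\lfloor t/4\rfloor}.\tag{22}$$

Infect sites one at a time. Each infection takes the largest extent of a component from $k$ to at most $2k+1$. So a component that is not small yields an internally filled connected set crossing a cube of side between $N/3$ and $N$. Since $d\log n_j\le N/\log^2N$, the first bound in (22) and a union bound give (A$_j$).

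The expectation in (B$_j$) is at most $2dM\sum_{t\le N}t^{4d}\chi(t)$. We bound the terms in three ranges:

- for $t\le3$, use $\chi(t)\le M3^{2d}p$;
- for $4\le t\le N^{1/10}$, use the second bound in (22);
- for larger $t$, use the first.

The $d$th root of each resulting sum tends to zero, which proves (B$_j$).

Finally, percolation in $\mathcal C_\nu(\bar n)$ produces a component that is not small. By (A$_\nu$), its probability tends to zero. $\square$

*Proof of Corollary 3.* Put $d'=d-r+2$, and apply Theorem 1(i) in dimension $d'$. Stirling's formula in (3) gives

$$\ell=2L/d'+\log\ell+O(1),\qquad\log V_*=d'\log\ell+O(d/\ell^2).$$

By Lemmas 6 and 7(a), both $\log\Upsilon$ and the integral of $\log\rho$ are $o(1+d\ell^{-1}\log\ell)$. Hence

$$\log p_c=(d'-1)\log\frac{d'}{2L}-1-(1+o(1))\frac{d\log\ell}{\ell}+o(1).$$

In [4], $\lambda(d,r)=\int_0^\infty g_{r-1}(z^{d'-1})\,dz$, where $g_{r-1}(z)=-\frac12\log z+O(\sqrt z)$ near zero and $g_{r-1}$ decays exponentially at infinity. So $\lambda(d,r)=(d'-1)/2+o(1)$, and therefore

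$$(d'-1)\log(d'/2)-1=(d'-1)\log\lambda(d,r)+o(1).$$

The result follows, since $\ell\sim2L/d$. $\square$
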